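\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\title{G\^ateaux smoothness and fragmentability of the dual ball}
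\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A Banach space admits a Lipschitz, G\^ateaux differentiable bump function
if and only if its dual ball is fragmentable in the weak-star topology. It
then admits partitions of unity of the same smoothness. For spaces with a
weakly locally uniformly rotund norm, the same topological condition
characterises the existence of an equivalent G\^ateaux smooth norm. Such a
norm can be taken locally uniformly rotund and arbitrarily close to any
given one. In particular, for a Corson compact space $K$, the space $C(K)$
has a G\^ateaux smooth renorming exactly when $K$ is fragmentable. As an
application, we obtain a weakly Lindel\"of determined space with an
unconditional basis which has a G\^ateaux smooth norm but no equivalent
norm with strictly convex dual.
\end{abstract}
\maketitle

\section{Introduction}

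G\^ateaux smoothness of a Banach space restricts the topology of its dual
ball. A topological space is \emph{fragmentable} if it carries a metric $d$
such that every non-empty subset has non-empty relatively open subsets of
arbitrarily small $d$-diameter. Preiss, Phelps, and Namioka \cite{PPN}
proved that spaces with a G\^ateaux smooth norm are weak Asplund, and
Ribarska \cite{Rib92} showed that their duals are weak-star fragmentable.
Fosgerau \cite{Fosgerau} reached the same conclusion from a Lipschitz,
G\^ateaux differentiable bump function; see also \cite{Fabian,Kortezov}. We
ask whether smoothness can be recovered from this condition. The difficulty
is that $d$ need not be lower semicontinuous, and need bear no relation to
the norm or to the linear structure.

The usual route to a G\^ateaux smooth norm passes through a strictly convex
dual norm. Mercourakis \cite{Mercourakis} constructed such norms for weakly
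countably determined spaces, and Smith \cite{Smith09} did so whenever the
dual ball is a Gruenhage space; see the survey \cite{Smith24}. This route
cannot give a converse to the results above, because Talagrand
\cite{Talagrand} showed that $C[0,\omega_1]$ has a smooth renorming but none
with strictly convex dual. Haydon \cite{Haydon90,Haydon99} constructed
smooth bumps and partitions of unity on $C_0(\Upsilon)$ for every tree
$\Upsilon$, although some of these spaces have no G\^ateaux smooth norm.
The constructions of Talagrand and Haydon use the coordinates of the
particular space. Our first result needs no such structure.

\begin{maintheorem}\label{thm:bump}
For a real Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $(B_{X^*},w^*)$ is fragmentable;
\item $X$ admits a Lipschitz, G\^ateaux differentiable bump function;
\item every open cover of $X$ has a subordinate locally finite partition of
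unity consisting of Lipschitz, G\^ateaux differentiable functions.
\end{enumerate}
The functions in {\rm(2)} and {\rm(3)} can be chosen with norm-to-weak-star
continuous derivatives.
\end{maintheorem}

Thus the existence of such a bump depends only on the homeomorphism type of
the dual ball. It also passes to quotients; see Corollary~\ref{cor:stable}.
Haydon's examples show that a further hypothesis is needed to replace the
bump by a norm. Weak local uniform rotundity (wLUR) is enough.

\begin{maintheorem}\label{thm:norm}
Let $X$ be a real or complex Banach space with an equivalent wLUR norm. The
following are equivalent:
\begin{enumerate}
\item $(B_{X^*},w^*)$ is fragmentable;
\item $X$ admits an equivalent G\^ateaux smooth norm;
\item every equivalent norm on $X$ is a limit, uniformly on bounded sets, of
equivalent norms which are both G\^ateaux smooth and locally uniformly
rotund.
\end{enumerate}
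\end{maintheorem}

The hypothesis holds for weakly Lindel\"of determined (WLD) spaces, for
spaces with an unconditional basis, and for $C(K)$ with $K$ a Corson or,
more generally, Valdivia compact space; see \cite[Chapter~VII]{DGZ} and
\cite{AM,ST}. Theorem~\ref{thm:norm} therefore characterises G\^ateaux smooth
renormability in each of these classes. Condition (1) is a real restriction
even for WLD spaces, by an example of Argyros and Mercourakis \cite{AM}.

Draga and Kania \cite[Theorem~1]{DK} proved that a separable space has a
G\^ateaux smooth wLUR renorming which is not midpoint locally uniformly
rotund precisely when it fails the Schur property. Their result for
arbitrary spaces \cite[Theorem~3]{DK} does not include smoothness.
Corollary~\ref{cor:schur} gives the smooth characterisation for all Banach
spaces.

A space with an unconditional basis and a Fr\'echet smooth norm always has a
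renorming with locally uniformly rotund dual. This is discussed by Smith and
Troyanski \cite{ST}, who characterised the spaces with an unconditional
basis that have a renorming with strictly convex dual. We use
Theorem~\ref{thm:norm} to show that the corresponding implication fails for
G\^ateaux smoothness.

\begin{maintheorem}\label{thm:example}
There is a real WLD Banach space with a $1$-unconditional basis of
cardinality $\aleph_1$ which admits an equivalent G\^ateaux smooth, locally
uniformly rotund norm, but no equivalent norm whose dual is strictly convex.
\end{maintheorem}

The common ingredient of Theorems~\ref{thm:bump} and \ref{thm:norm} is
Lemma~\ref{lem:shrinking}. It replaces the fragmenting metric by convex
functions: a decreasing sequence of weak-star compact convex sets shrinks to
a point if, on each set, a convex function determined by the preceding set
is almost constant. We then perturb convex functions on $X$ so that their
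approximate subdifferentials form such sequences.

Several classical ideas are used. Lemma~\ref{lem:shrinking} starts from the
well-ordered partitions of Ribarska \cite{Rib87} and can be read as a convex
version of the game of Kenderov and Moors \cite{KM}. Perturbing the conjugate
function goes back to Asplund \cite{Asplund}. The supremum in
Lemma~\ref{lem:global} is in the spirit of Deville's lemma
\cite[Lemma~VII.1.1]{DGZ}, and we preserve rotundity in the limit as in
\cite{FZZ}. The passage from a $\sigma$-discrete cover to a partition of
unity is standard; compare \cite{Torunczyk}.

\section{Preliminaries}

Spaces are real unless stated otherwise. For a complex space, smoothness and
rotundity refer to the underlying real space, whose dual ball is weak-star
homeomorphic to the complex one. A \emph{bump} is a non-zero real function
with bounded support. G\^ateaux derivatives are required to be bounded and
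linear.

A norm $p$ is \emph{locally uniformly rotund} (LUR) if $p(x_n)\to p(x)$ and
$p(x_n+x)\to2p(x)$ imply $x_n\to x$ in norm. It is \emph{wLUR} if they imply
weak convergence. It is \emph{midpoint locally uniformly rotund} (MLUR) if
$p(x\pm h_n)\to p(x)$ implies $h_n\to0$. A space is \emph{WLD} if it has a
linearly dense subset on which every bounded functional has countable
support.

We shall use the following results.
\begin{enumerate}
\item[(a)] If $X$ has an equivalent G\^ateaux smooth norm, or a Lipschitz,
G\^ateaux differentiable bump, then $(B_{X^*},w^*)$ is fragmentable
\cite{Rib92,Fosgerau,Kortezov}.
\item[(b)] If $K$ is a fragmentable compact space, then so is
$(B_{C(K)^*},w^*)$ \cite{Rib87}.
\item[(c)] A space with a wLUR norm has an equivalent LUR norm \cite{MOTV};
for complex scalars, apply \cite[Lemma~2.1]{DK} as well. LUR norms are then
dense among equivalent norms, since $(r^2+\tau s^2)^{1/2}$ is LUR whenever
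$s$ is LUR and $\tau>0$.
\item[(d)] If $K$ is Corson compact, then $C(K)$ has an equivalent LUR norm
\cite[Chapter~VII]{DGZ}.
\end{enumerate}
Fragmentability passes to subsets, so for the dual ball it does not depend
on the choice of equivalent norm.

Write $B^*=B_{X^*}$, and let $\cK$ be the family of non-empty, weak-star
compact convex subsets of $B^*$. For non-empty $L\subset B^*$, put
\[
 \sigma_L(h)=\sup_{f\in L}\langle f,h\rangle,\qquad
 \osc(\theta,L)=\sup_{f,g\in L}|\theta(f)-\theta(g)|.
\]
If non-empty weak-star compact sets $L_n$ decrease to $L$, then compactness
gives $\sigma_{L_n}(h)\to\sigma_L(h)$ for every $h\in X$.

For $L\in\cK$, let $\cC(L)$ consist of the real-valued functions on $X$ which
are suprema of affine functions with linear parts in $L$. Thus $\cC(B^*)$ is
the set of $1$-Lipschitz convex functions. Every $u\in\cC(L)$ satisfies
$u(y)-u(x)\le\sigma_L(y-x)$. By separation, its conjugate
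$u^*(f)=\sup_x(\langle f,x\rangle-u(x))$ is therefore infinite outside $L$.
For $\delta\ge0$, define
\[
 G_u(x,f)=u(x)+u^*(f)-\langle f,x\rangle\ge0,\qquad
 \partial_\delta u(x)=\{f\in X^*:G_u(x,f)\le\delta\}.
\]
Then $\partial_\delta u(x)\in\cK$ and $\partial_\delta u(x)\subset L$. The set
$\partial u(x)=\partial_0u(x)$ is a singleton exactly when $u$ is G\^ateaux
differentiable at $x$. For $u,v\in\cC(B^*)$ we have
\begin{align}
 \partial_\delta u(y)&\subset\partial_{\delta+2\|x-y\|}u(x),
   \label{eq:move}\\
 \partial_\delta v(x)&\subset\partial_{\delta+u(x)-v(x)}u(x)
   &&\text{if }v\le u,\label{eq:lower}\\
 \partial_\delta\bigl((1-t)v+tu\bigr)(x)&\subset
   (1-t)\partial_{2\delta}v(x)+tB^*
   &&\text{if }0<t\le\tfrac12.\label{eq:sum}
\end{align}
The first two inclusions follow from the definition. The third is the sum
rule for approximate subdifferentials of continuous convex functions. We
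also use the Fenchel--Moreau theorem: if $a:X^*\to(-\infty,\infty]$ is proper,
convex and weak-star lower semicontinuous, then $a$ is the conjugate of
$x\mapsto\sup_f(\langle f,x\rangle-a(f))$. See \cite[Chapter~2]{Zalinescu} for
both results.

For any convex function $u$, put
\[
 \Delta_u(x,y)=\frac{u(x)+u(y)}2-u\Bigl(\frac{x+y}2\Bigr).
\]
The subgradient inequality at the midpoint gives
\begin{equation}\label{eq:gap}
 G_u(z,f)\ge2\Delta_u(z,x)\qquad(f\in\partial u(x)),
\end{equation}
and every non-negative convex function $\theta$ satisfies
\begin{equation}\label{eq:square}
 \Delta_{\theta^2}(f,g)\ge\tfrac14\bigl(\theta(f)-\theta(g)\bigr)^2.
\end{equation}
We call $u\in\cC(B^*)$ an \emph{LUR function} if
$\inf\{\Delta_u(z,x):\|x-z\|\ge r\}>0$ for all $z\in X$ and $r>0$.

\begin{lemma}\label{lem:start}
If the norm of $X$ is LUR, then $u(x)=(1+\|x\|^2)^{1/2}$ is an LUR function.
\end{lemma}
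\begin{proof}
Let $k(t)=(1+t^2)^{1/2}$. On $[0,\infty)$ this function is $1$-Lipschitz,
strictly increasing and strictly convex, so $u\in\cC(B^*)$. By convexity,
$\Delta_u(z,z+th)$ is non-decreasing in $t\ge0$. It therefore suffices to
exclude a sequence with $\|x_n-z\|=r>0$ and $\Delta_u(z,x_n)\to0$. For such a
sequence, both non-negative terms on the right of
\[
 \Delta_u(z,x_n)=\Delta_k(\|z\|,\|x_n\|)
 +\Bigl[k\Bigl(\frac{\|z\|+\|x_n\|}2\Bigr)
       -k\Bigl(\frac{\|z+x_n\|}2\Bigr)\Bigr]
\]
tend to zero. As $(x_n)$ is bounded, the first term gives $\|x_n\|\to\|z\|$,
and the second then gives $\|z+x_n\|\to2\|z\|$. Hence $x_n\to z$, a
contradiction.
\end{proof}

A family of sets is \emph{discrete} if each point has a neighbourhood meeting
at most one member, and \emph{$\sigma$-discrete} if it is a countable union of
discrete families. The next lemma holds in every Banach space.

\begin{lemma}\label{lem:cells}
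Let $\mathcal U$ be an open cover of $X$. There are disjoint index sets
$\Gamma_m$, $m\in\N$, and, for $\gamma\in\Gamma_m$, $1$-Lipschitz functions
$v_{\gamma,1},\dots,v_{\gamma,m}$ on $X$, each convex or concave, such that the
sets $W_\gamma=\{x:\min_iv_{\gamma,i}(x)>0\}$ have the following properties:
\begin{enumerate}
\item each family $(W_\gamma)_{\gamma\in\Gamma_m}$ is discrete;
\item each $\overline{W_\gamma}$ lies in a member of $\mathcal U$;
\item for each $x\in X$ there are $m$ and $\gamma\in\Gamma_m$ with
$\min_iv_{\gamma,i}(x)>4/m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a set a \emph{cell} if it is a finite intersection of sets $\{v>0\}$, with
each $v$ being $1$-Lipschitz and convex or concave. Open balls are cells. Fix
$r>0$. We claim that, for every closed subspace $Y$, the set
$\{x:\dist(x,Y)<r\}$ is covered by a $\sigma$-discrete family of cells of
diameter at most $2r$.

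We use induction on the density character $\kappa$ of $Y$. If $Y$ is
separable, countably many balls suffice. Otherwise let
$(y_\alpha)_{\alpha<\kappa}$ be dense in $Y$, and put
$Y_\alpha=\overline{\operatorname{span}}\{y_\beta:\beta<\alpha\}$. The
inductive hypothesis for $Y_{\alpha+1}$ provides discrete families
$\mathcal F_{\alpha,j}$, $j\in\N$. For rationals $0<a<b$, consider the cells
\[
 E_\alpha^{a,b}=\{x:\dist(x,Y_{\alpha+1})<a,\ \dist(x,Y_\alpha)>b\}.
\]
If $\alpha<\beta$, then $\dist(\cdot,Y_\beta)$ is less than $a$ on
$E_\alpha^{a,b}$ and greater than $b$ on $E_\beta^{a,b}$. These cells are thus
at distance at least $b-a$. Hence each of the countably many families
\[
 \{E_\alpha^{a,b}\cap U:\alpha<\kappa,\ U\in\mathcal F_{\alpha,j}\}
\]
is discrete. If $\dist(x,Y)<r$, the least $\beta$ with $\dist(x,Y_\beta)<r$ is
zero or a successor $\alpha+1$. In the first case $x\in B(0,r)$. In the
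second, $x$ lies in some $E_\alpha^{a,b}$ and in a member of some
$\mathcal F_{\alpha,j}$. This proves the claim.

Apply the claim with $Y=X$ and $r=1,\frac12,\frac13,\dots$, and keep the cells
whose closures lie in members of $\mathcal U$. They form a $\sigma$-discrete
cover of $X$. Fix defining functions for each cell, and list the discrete
families so that each occurs infinitely often. Let $\Gamma_m$ index those
cells in the $m$th family which are defined by at most $m$ functions,
repeating functions if necessary. Each cell occurs for arbitrarily large
$m$, which gives (3).
\end{proof}

These covers give partitions of unity which tolerate perturbation of the
defining functions. Fix $\chi\in C^\infty(\R)$ with $0\le\chi'\le1$, $\chi=0$
on $(-\infty,1]$, and $\chi=1$ on $[3,\infty)$. Given $2$-Lipschitz functions
$V_{\gamma,i}$ with $|V_{\gamma,i}-v_{\gamma,i}|\le1/m$ for
$\gamma\in\Gamma_m$, put
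\begin{equation}\label{eq:partition}
 g_\gamma=\prod_{i=1}^m\chi(mV_{\gamma,i}),\qquad
 \pi_\gamma=g_\gamma\prod_{l<m}\Bigl(1-\sum_{\beta\in\Gamma_l}g_\beta\Bigr)
 \qquad(\gamma\in\Gamma_m).
\end{equation}

\begin{lemma}\label{lem:partition}
The functions $\pi_\gamma$ are Lipschitz, vanish outside $W_\gamma$, and form a
locally finite partition of unity. More precisely, each $x\in X$ has a
neighbourhood $O$ and a finite set $J$ of indices such that:
\begin{enumerate}
\item $J$ meets each $\Gamma_m$ at most once, and $x\in\overline{W_\gamma}$ for
$\gamma\in J$;
\item $\pi_\gamma=0$ on $O$ for $\gamma\notin J$;
\item for $\gamma\in J\cap\Gamma_m$, the restriction $\pi_\gamma|_O$ is a smooth
function of at most $m^2$ of the $V_{\beta,i}$, with partial derivatives
bounded by $m$.
\end{enumerate}
The sets $O$, $J$ and the smooth functions in {\rm(3)} do not depend on the
choice of the $V_{\beta,i}$.
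\end{lemma}
\begin{proof}
For $\gamma\in\Gamma_m$, the function $g_\gamma$ takes values in $[0,1]$, is
$2m^2$-Lipschitz, and vanishes outside $W_\gamma$. By discreteness,
$\sum_{\gamma\in\Gamma_m}g_\gamma$ also takes values in $[0,1]$ and is
$2m^2$-Lipschitz. Hence every $\pi_\gamma$ is Lipschitz.

Choose $m_0$ and $\gamma_0\in\Gamma_{m_0}$ for $x$ by
Lemma~\ref{lem:cells}(3). Let $J$ consist of the indices
$\gamma\in\Gamma_1\cup\dots\cup\Gamma_{m_0}$ with $x\in\overline{W_\gamma}$.
Take $O$ so small that it misses the other $W_\gamma$ with indices in this
union, and that $\min_iv_{\gamma_0,i}>4/m_0$ on $O$. Then $g_{\gamma_0}=1$ on
$O$. Assertions (1)--(3) now follow from \eqref{eq:partition}, and on $O$ we
have $\sum_\gamma\pi_\gamma=1-\prod_{\gamma\in J}(1-g_\gamma)=1$.
\end{proof}

\section{Shrinking the subdifferentials of a convex function}

\begin{lemma}\label{lem:shrinking}
Suppose that $(B^*,w^*)$ is fragmentable. To each $n\in\N$ and $L\in\cK$ one
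can assign a convex, $1$-Lipschitz, weak-star lower semicontinuous function
$\theta_{n,L}:B^*\to[0,2]$ with the following property. If
$(L_n)_{n\ge n_0}\subset\cK$ satisfies
\begin{equation}\label{eq:play}
 L_{n+1}\subset L_n,\qquad\osc(\theta_{n,L_n},L_{n+1})\le\frac1n
 \qquad(n\ge n_0),
\end{equation}
then $\bigcap_nL_n$ is a singleton.
\end{lemma}
\begin{proof}
Let $d$ be a fragmenting metric. For $k\in\N$, define a decreasing transfinite
sequence of weak-star compact sets $D_k^\xi$ as follows. Start with
$D_k^0=B^*$ and take intersections at limit ordinals. While $D_k^\xi$ is
non-empty, obtain $D_k^{\xi+1}$ by removing a non-empty relatively open subset
of $d$-diameter at most $1/k$. The sequence ends with the empty set.

For $L\in\cK$, compactness gives a largest ordinal $\xi_k(L)$ such that
\[
 T_k(L)=L\cap D_k^{\xi_k(L)}
\]
is non-empty. This set is weak-star compact. It misses the next set of the
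sequence, so its $d$-diameter is at most $1/k$. Fix a sequence $(k_n)$ taking
every value in $\N$ infinitely often, and use the dual norm to define
\[
 \theta_{n,L}(f)=\dist\bigl(f,\overline{\conv}^{\,w^*}T_{k_n}(L)\bigr).
\]
The distance to a weak-star compact convex subset of $B^*$ has all the
regularity properties stated in the lemma.

Assume \eqref{eq:play}, put $L=\bigcap_nL_n\in\cK$, and fix $k$. The ordinals
$\xi_k(L_n)$ do not increase, so they are constant from some index $n_1$
onwards. For $n\ge n_1$, the sets $T_k(L_n)$ therefore decrease to a non-empty
weak-star compact set $T\subset L$ of $d$-diameter at most $1/k$.

Let $n\ge n_1$ and $k_n=k$. The function $\theta_{n,L_n}$ vanishes on
$T_k(L_{n+1})\subset L_{n+1}$. By \eqref{eq:play}, it is at most $1/n$ on all of
$L_{n+1}$. Consequently
\[
 \sigma_L(h)\le\sigma_{T_k(L_n)}(h)+\frac{\|h\|}n\qquad(h\in X).
\]
Letting $n\to\infty$ along these indices gives $\sigma_L\le\sigma_T$, so
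$L=\overline{\conv}^{\,w^*}T$. By Milman's theorem, $T$ contains every extreme
point of $L$. The set of extreme points thus has $d$-diameter at most $1/k$.
Since $k$ was arbitrary, $L$ has only one extreme point, and the
Krein--Milman theorem completes the proof.
\end{proof}

We need two ways of performing a step of \eqref{eq:play}. The first treats one
function $\theta_{n,L}$ and works for any norm.

\begin{lemma}\label{lem:local}
In the setting of Lemma~\ref{lem:shrinking}, let $L\in\cK$, $u\in\cC(L)$,
$n\in\N$, and $\eps>0$. There is a function $\hat u$ with $|\hat u-u|\le\eps/2$
and the following property. Every point has a neighbourhood on which $\hat u$
agrees with some $w\in\cC(L')$, where $L'\in\cK$, $L'\subset L$, and
$\osc(\theta_{n,L},L')\le1/n$.
\end{lemma}
\begin{proof}
Put $\theta=\theta_{n,L}$, $\lambda=\eps/8$, and
\[
 \hat u(x)=\sup_{f\in L}\bigl(\langle f,x\rangle-u^*(f)-\lambda\theta(f)^2\bigr).
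\]
Then $u-\eps/2\le\hat u\le u$, $\hat u\in\cC(L)$, and
$\hat u^*=u^*+\lambda\theta^2$ on $L$. Fix $x$, let $\delta=\lambda/(4n^2)$, and
put $L'=\partial_\delta\hat u(x)\subset L$. For $f,g\in L'$, inequality
\eqref{eq:square} gives
\[
 0\le G_{\hat u}\Bigl(x,\frac{f+g}2\Bigr)
 \le\delta-\frac\lambda4\bigl(\theta(f)-\theta(g)\bigr)^2.
\]
Hence $\osc(\theta,L')\le1/n$. The function
$w(y)=\sup_{f\in L'}(\langle f,y\rangle-\hat u^*(f))$ satisfies $w\le\hat u$ and
belongs to $\cC(L')$. If $\|y-x\|\le\delta/2$, then $\partial\hat u(y)\subset L'$
by \eqref{eq:move}, so $w(y)=\hat u(y)$.
\end{proof}

The second treats different functions $\theta$ on different parts of $X$ while
keeping the result convex. This is where rotundity is used.

\begin{lemma}\label{lem:global}
Let $\varphi\in\cC(B^*)$ be an LUR function and let $(E_\alpha)_{\alpha\in A}$ be
a locally finite family of subsets of $X$. For each $\alpha$, let
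$\eps_\alpha>0$ and let $\theta_\alpha:B^*\to[0,2]$ be convex and weak-star lower
semicontinuous. There is $\psi\in\cC(B^*)$ with $\psi\le\varphi$ such that
\[
 \varphi(x)-\psi(x)\le\eps_\alpha,\qquad
 \lim_{\delta\downarrow0}\osc\bigl(\theta_\alpha,\partial_\delta\psi(x)\bigr)=0
 \qquad(\alpha\in A,\ x\in E_\alpha).
\]
\end{lemma}
\begin{proof}
For $z\in X$, choose $r(z)>0$ such that
$I(z)=\{\alpha:E_\alpha\cap B(z,r(z))\neq\emptyset\}$ is finite. Then choose
$\eta(z)>0$ satisfying
\[
 \eta(z)\le\frac1{1+|I(z)|},\qquad
 \eta(z)\le\eps_\alpha\quad(\alpha\in I(z)),\qquad
 \eta(z)\le\inf_{\|x-z\|\ge r(z)}\Delta_\varphi(z,x).
\]
No continuity of $r$ or $\eta$ is required. For $f\in B^*$, define
\[
 P_z(f)=\frac{\eta(z)}2+\frac{\eta(z)^2}8\sum_{\alpha\in I(z)}\theta_\alpha(f)^2,
 \qquad
 a(f)=\sup_{z\in X}\bigl(\langle f,z\rangle-\varphi(z)+P_z(f)\bigr),
\]
and put $a=\infty$ outside $B^*$. Since $\eta(z)/2\le P_z\le\eta(z)\le1$, we have
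$\varphi^*\le a\le\varphi^*+1$. Moreover, $a$ is convex and weak-star lower
semicontinuous. Thus $\psi(x)=\sup_f(\langle f,x\rangle-a(f))$ defines a member
of $\cC(B^*)$ with $\psi\le\varphi$ and $\psi^*=a$.

Fix $\alpha$, $x\in E_\alpha$, and $f_0\in\partial\varphi(x)$. Write
$\rho=\varphi(x)-\psi(x)$. Taking $z=x$ in the definition of $a$ shows that
$\rho\ge\eta(x)/2>0$. If $\alpha\notin I(z)$, then $\|x-z\|\ge r(z)$, and
\eqref{eq:gap} gives
\begin{equation}\label{eq:far}
 G_\varphi(z,f_0)\ge\eta(z)\qquad\text{whenever }\alpha\notin I(z).
\end{equation}
Consider the convex functions
\[
 b_z(f)=\langle f,z-x\rangle-\varphi(z)+\psi(x)+P_z(f)\qquad(f\in B^*).
\]
They satisfy
\begin{equation}\label{eq:b}
 \sup_zb_z(f)=G_\psi(x,f)\ge0,\qquad
 b_z(f_0)=P_z(f_0)-G_\varphi(z,f_0)-\rho.
\end{equation}
In particular, $\rho\le\sup_z(\eta(z)-G_\varphi(z,f_0))$. By \eqref{eq:far} and
the choice of $\eta$, this supremum is at most $\eps_\alpha$.

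To estimate the oscillation, let $0<s\le\min\{1/2,\rho/4\}$ and
$f,g\in\partial_{s^2}\psi(x)$. By \eqref{eq:b}, there is $z$ with
\[
 b_z\Bigl((1-s)\frac{f+g}2+sf_0\Bigr)\ge-s^2.
\]
As $b_z(f),b_z(g)\le s^2$, we also have
$b_z((f+g)/2)\le s^2-\Delta_{P_z}(f,g)$. Convexity of $b_z$ therefore yields
\begin{equation}\label{eq:defect}
 0\le(1-s)\Delta_{P_z}(f,g)\le2s^2+s\,b_z(f_0).
\end{equation}
Hence $b_z(f_0)\ge-2s\ge-\rho/2$, and \eqref{eq:b} gives
\[
 \eta(z)\ge P_z(f_0)\ge G_\varphi(z,f_0)+\frac\rho2.
\]
It follows that $\eta(z)\ge\rho/2$ and, by \eqref{eq:far}, that
$\alpha\in I(z)$. Using \eqref{eq:square}, \eqref{eq:defect} and
$b_z(f_0)\le1$, we obtain
\[
 \frac{\rho^2}{128}\bigl(\theta_\alpha(f)-\theta_\alpha(g)\bigr)^2
 \le\Delta_{P_z}(f,g)\le4s.
\]
Since $\rho$ does not depend on $s$, $f$ or $g$, the oscillation tends to zero.
\end{proof}

\section{The constructions and their applications}

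\begin{proposition}\label{prop:approx}
Suppose that $(B^*,w^*)$ is fragmentable. For every $1$-Lipschitz convex
function $u$ on $X$ and every $\eps\in(0,1]$, there is a $(1+\eps)$-Lipschitz,
G\^ateaux differentiable function $F$ with $|F-u|\le\eps$ whose derivative is
norm-to-weak-star continuous.
\end{proposition}
\begin{proof}
We approximate all convex functions simultaneously. Let $\mathcal N$ be the set
of quadruples $\nu=(u,L,n,\eps)$ with $L\in\cK$, $u\in\cC(L)$, $n\in\N$, and
$0<\eps\le1$. Let $Z_\nu$ consist of the functions $F:X\to\R$ such that
\begin{equation}\label{eq:Z}
 |F-u|\le\eps,\qquad
 F(y)-F(x)\le\sigma_L(y-x)+\eps\|y-x\|\quad(x,y\in X).
\end{equation}
These functions are $(1+\eps)$-Lipschitz. The set $Z_\nu$ contains $u$, is
convex, and is compact for pointwise convergence. We shall define a continuous
self-map $\Psi$ of $Z=\prod_{\nu\in\mathcal N}Z_\nu$.

For each $\nu=(u,L,n,\eps)$, make the following choices once and for all. Take
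$\hat u$ from Lemma~\ref{lem:local}, and apply Lemma~\ref{lem:cells} to the open
cover which it provides. We obtain sets $\Gamma_m$, functions $v_{\gamma,i}$,
sets $L_\gamma\in\cK$, and functions $w_\gamma\in\cC(L_\gamma)$ such that
\begin{equation}\label{eq:children}
 w_\gamma=\hat u\ \text{ on }\overline{W_\gamma},\qquad
 L_\gamma\subset L,\qquad\osc(\theta_{n,L},L_\gamma)\le\frac1n.
\end{equation}
Call the quadruples
\[
 \nu_\gamma=(w_\gamma,L_\gamma,n+1,\eps_m),\qquad
 \eps_m=\frac{\eps}{8\cdot2^mm^3}\le\frac\eps{16}\qquad(\gamma\in\Gamma_m)
\]
the \emph{successors} of $\nu$.

Let $\mathbf F=(F_\mu)_{\mu\in\mathcal N}\in Z$. For $\gamma\in\Gamma_m$, put
$V_{\gamma,i}=F_{(v_{\gamma,i},B^*,1,1/m)}$ if $v_{\gamma,i}$ is convex, and
$V_{\gamma,i}=-F_{(-v_{\gamma,i},B^*,1,1/m)}$ otherwise. Form the partition of
unity \eqref{eq:partition} from these functions, and define the $\nu$th
coordinate of $\Psi(\mathbf F)$ to be
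\[
 H=\sum_\gamma\pi_\gamma F_{\nu_\gamma}.
\]
By Lemma~\ref{lem:partition}, $H$ is locally Lipschitz, and $H(x)$ is a fixed
continuous function of finitely many of the numbers $F_\mu(x)$. Thus $\Psi$ is
continuous.

We check that $H\in Z_\nu$. By \eqref{eq:children},
$H-\hat u=\sum_\gamma\pi_\gamma(F_{\nu_\gamma}-w_\gamma)$, so
$|H-u|\le\eps/16+\eps/2\le\eps$. Now fix $x,h\in X$, and write
\[
 QF(y,t)=\frac{F(y+th)-F(y)}t\qquad(y\in X,\ t>0).
\]
All limits of these quotients are taken as $y\to x$ and $t\downarrow0$. With $O$
and $J$ as in Lemma~\ref{lem:partition}, we have
\[
 H=\hat u(x)+\sum_{\gamma\in J}\pi_\gamma\cdot
   \bigl(F_{\nu_\gamma}-\hat u(x)\bigr)\qquad\text{on }O.
\]
The right-hand side is a smooth function of finitely many Lipschitz functions
$F_{\nu_\gamma}$ and $V_{\beta,i}$. Also
$|F_{\nu_\gamma}(x)-\hat u(x)|\le\eps_m$ for $\gamma\in J\cap\Gamma_m$, because
$x\in\overline{W_\gamma}$. The mean value theorem gives finitely many constants
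$c_{\beta,i}$ such that
\begin{equation}\label{eq:chain}
 \begin{gathered}
 QH=\sum_{\gamma\in J}\pi_\gamma(x)\,QF_{\nu_\gamma}
    +\sum_{\beta,i}c_{\beta,i}\,QV_{\beta,i}+o(1),\\
 \sum_{\beta,i}|c_{\beta,i}|\le\sum_{m=1}^\infty m^3\eps_m=\frac\eps8.
 \end{gathered}
\end{equation}
Since $L_\gamma\subset L$ and the $V_{\beta,i}$ are $2$-Lipschitz, it follows that
\[
 \limsup QH\le\sigma_L(h)+\frac\eps{16}\|h\|+\frac\eps4\|h\|
 \le\sigma_L(h)+\eps\|h\|.
\]
This holds for all $x$ and $h$. Integration along segments gives the second
inequality in \eqref{eq:Z}. Hence $\Psi(Z)\subset Z$, and the
Schauder--Tychonoff theorem provides a fixed point $(F_\nu)$.

We show that every coordinate of this fixed point is smooth. Keeping $x$ and
$h$ fixed, put
\[
 \omega(\nu)=\limsup QF_\nu-\liminf QF_\nu,\qquad
 S=\sup_{\nu\in\mathcal N}\omega(\nu)\le4\|h\|.
\]
By \eqref{eq:chain}, each $\nu=(u,L,n,\eps)$ has a successor $\nu'$ with
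$\omega(\nu)\le\omega(\nu')+\eps S/8$. Starting from any $\nu^0$, we may thus
choose consecutive successors $\nu^j=(u^j,L^j,n+j,\eps^{(j)})$, where
$\eps^{(j)}\le16^{-j}$, such that
\[
 \omega(\nu^0)\le\omega(\nu^j)+\frac S4
 \le\sigma_{L^j}(h)+\sigma_{L^j}(-h)+2\eps^{(j)}\|h\|+\frac S4.
\]
The second inequality comes from \eqref{eq:Z}. By \eqref{eq:children} and
Lemma~\ref{lem:shrinking}, the sets $L^j$ decrease to a singleton. Letting
$j\to\infty$ gives $\omega(\nu^0)\le S/4$. Hence $S\le S/4$, and $S=0$.

The limit of $QF_\nu$ therefore exists for every $\nu$, $x$ and $h$. It is
positively homogeneous in $h$ and bounded by $2\|h\|$. It is also additive in
$h$, since the base point $y$ is allowed to vary. Thus $F_\nu$ is G\^ateaux
differentiable. Existence of the joint limit also gives
$\langle F_\nu'(y),h\rangle\to\langle F_\nu'(x),h\rangle$ as $y\to x$. The function
$F=F_{(u,B^*,1,\eps)}$ is as required.
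\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bump}]
Assume (1), and apply Lemma~\ref{lem:cells} to an open cover.
Proposition~\ref{prop:approx}, applied to $v_{\gamma,i}$ or $-v_{\gamma,i}$ with
$\eps=1/m$, gives functions $V_{\gamma,i}$ admissible in \eqref{eq:partition}
and having norm-to-weak-star continuous G\^ateaux derivatives. By
Lemma~\ref{lem:partition}, the $\pi_\gamma$ have such derivatives too, and (3)
follows. A non-zero member of a partition subordinate to the cover by open unit
balls is a bump, so (3) implies (2). The implication (2)$\Rightarrow$(1) is (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
In view of (a), only (1)$\Rightarrow$(3) needs proof. By (c), it suffices to
approximate an LUR norm, which we take as the norm of $X$. We work in the
underlying real space. Fix $\tau>0$, and put
\[
 \varphi_1(x)=(1+\|x\|^2)^{1/2},\qquad t_n=\frac1{8n},\qquad
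 c_1=1,\qquad c_{n+1}=t_nc_n.
\]
We construct functions $\varphi_n\in\cC(B^*)$, locally finite closed covers
$(E_\alpha)_{\alpha\in A_n}$ of $X$, sets $L_\alpha\in\cK$, and numbers
$\delta_\alpha>0$ such that
\begin{equation}\label{eq:induction}
 \Delta_{\varphi_n}\ge c_n\Delta_{\varphi_1},\qquad
 \partial_{\delta_\alpha}\varphi_n(x)\subset L_\alpha
 \quad(\alpha\in A_n,\ x\in E_\alpha).
\end{equation}
For $n=1$, use one index, with $E_\alpha=X$, $L_\alpha=B^*$ and
$\delta_\alpha=1$.

Suppose that stage $n$ is complete. By Lemma~\ref{lem:start} and
\eqref{eq:induction}, $\varphi_n$ is an LUR function. Apply
Lemma~\ref{lem:global} to it with $\theta_\alpha=\theta_{n,L_\alpha}$ and
$\eps_\alpha=\min\{\delta_\alpha/2,\tau c_n2^{-n}\}$. With $\psi$ the resulting
function, put
\[
 \varphi_{n+1}=(1-t_n)\psi+t_n\varphi_n.
\]
Then $\Delta_{\varphi_{n+1}}\ge c_{n+1}\Delta_{\varphi_1}$, and
\begin{equation}\label{eq:step}
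 0\le\varphi_n-\varphi_{n+1}\le\min\{\delta_\alpha/2,\tau c_n2^{-n}\}
 \qquad\text{on }E_\alpha.
\end{equation}

Let $\alpha\in A_n$ and $x\in E_\alpha$. By \eqref{eq:sum}, every element of
$\partial_\delta\varphi_{n+1}(x)$ is within $2t_n$ of
$\partial_{2\delta}\psi(x)$. As $\theta_\alpha$ is $1$-Lipschitz,
\[
 \osc\bigl(\theta_\alpha,\partial_\delta\varphi_{n+1}(x)\bigr)
 \le\osc\bigl(\theta_\alpha,\partial_{2\delta}\psi(x)\bigr)+\frac1{2n}.
\]
Choose $\delta=\delta(\alpha,x)\in(0,\delta_\alpha/2]$ so that the right-hand
side is at most $1/n$, and put $L(\alpha,x)=\partial_\delta\varphi_{n+1}(x)$.
Formulae \eqref{eq:lower}, \eqref{eq:step} and \eqref{eq:induction} give
$L(\alpha,x)\subset L_\alpha$. By \eqref{eq:move},
\[
 \partial_{\delta/2}\varphi_{n+1}(y)\subset L(\alpha,x)
 \qquad\bigl(y\in B(x,\delta/4)\bigr).
\]
By paracompactness, the cover of $E_\alpha$ by these balls has a locally finite
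refinement consisting of closed subsets $E_\beta$ of $E_\alpha$. Call the indices
$\beta$ the successors of $\alpha$. For each of them, choose $x\in E_\alpha$ whose
ball contains $E_\beta$, and put $L_\beta=L(\alpha,x)$ and
$\delta_\beta=\delta(\alpha,x)/2$. Let $A_{n+1}$ be the disjoint union of the sets
of successors. The new cover is locally finite in $X$, because the old one is
locally finite and closed. This completes the induction.

By \eqref{eq:step}, the functions $\varphi_n$ decrease uniformly to some
$\varphi\in\cC(B^*)$, with $0\le\varphi_n-\varphi\le\tau c_n2^{1-n}$. Hence
\begin{equation}\label{eq:limit}
 \varphi_1-\tau\le\varphi\le\varphi_1,\qquad
 \Delta_\varphi\ge c_n\bigl(\Delta_{\varphi_1}-\tau2^{1-n}\bigr)\quad(n\in\N).
\end{equation}
Given $x\in X$, choose $\alpha_n\in A_n$ such that $x\in E_{\alpha_n}$ and
$\alpha_{n+1}$ is a successor of $\alpha_n$. Since
$\delta_{\alpha_{n+1}}\le\delta_{\alpha_n}/2$, inequality \eqref{eq:step} gives
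$\varphi_n(x)-\varphi(x)\le\delta_{\alpha_n}$. By \eqref{eq:lower} and
\eqref{eq:induction},
\[
 \partial\varphi(x)\subset\partial_{\delta_{\alpha_n}}\varphi_n(x)
 \subset L_{\alpha_n}\qquad(n\in\N).
\]
The sets $L_{\alpha_n}$ satisfy \eqref{eq:play}, so $\partial\varphi(x)$ is a
singleton. Thus $\varphi$ is G\^ateaux differentiable everywhere.

It remains to pass to a norm. Let $\Phi(x)$ be the mean of $\varphi(\zeta x)$
over the scalars $\zeta$ of modulus one. This function is convex,
$1$-Lipschitz, and invariant under these scalars. It is G\^ateaux
differentiable, by dominated convergence in the complex case. Since
$\varphi_1$ is invariant, \eqref{eq:limit} holds with $\Phi$ in place of
$\varphi$. The Minkowski functional $N$ of $\{\Phi\le\sqrt2\}$ is therefore a
norm satisfying
\[
 \frac{\|x\|}{1+2\tau}\le N(x)\le\|x\|\qquad(x\in X).
\]
As $\Phi(0)\le1$, its unit sphere is $S_N=\{\Phi=\sqrt2\}$, and
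$\langle\Phi'(x),x\rangle>0$ on $S_N$.

Suppose that a real functional $f$ attains its maximum over the $N$-ball at
$x\in S_N$. If $\langle\Phi'(x),h\rangle<0$, then $x+th$ belongs to this ball for
small $t>0$, so $\langle f,h\rangle\le0$. Thus $f$ is a non-negative multiple of
$\Phi'(x)$, and $N$ is G\^ateaux smooth.

Finally, let $x,x_j\in S_N$ and $N(x+x_j)\to2$. The distance from $(x+x_j)/2$ to
$S_N$ tends to zero, so $\Delta_\Phi(x,x_j)\to0$. By \eqref{eq:limit},
$\limsup_j\Delta_{\varphi_1}(x,x_j)\le\tau2^{1-n}$ for every $n$.
Lemma~\ref{lem:start} gives $x_j\to x$. Hence $N$ is LUR.
\end{proof}

\begin{corollary}\label{cor:CK}
A compact Hausdorff space $K$ is fragmentable if and only if $C(K)$ admits a
Lipschitz, G\^ateaux differentiable bump. If $C(K)$ is LUR-renormable, in
particular if $K$ is Corson compact, this is also equivalent to the existence
of an equivalent G\^ateaux smooth norm on $C(K)$, which may be chosen LUR.
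\end{corollary}
\begin{proof}
The space $K$ embeds in $(B_{C(K)^*},w^*)$. Apply (b), (d), and
Theorems~\ref{thm:bump} and \ref{thm:norm}.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $T:X\to Y$ be a bounded operator with dense range between Banach spaces. If
$X$ admits a Lipschitz, G\^ateaux differentiable bump, then so does $Y$. If,
in addition, $Y$ has a wLUR norm, then $Y$ has an equivalent G\^ateaux smooth
norm.
\end{corollary}
\begin{proof}
The adjoint $T^*$ embeds $(B_{Y^*},w^*)$ homeomorphically in a multiple of
$(B_{X^*},w^*)$. Apply Theorems~\ref{thm:bump} and \ref{thm:norm}.
\end{proof}

\begin{corollary}\label{cor:schur}
A real or complex Banach space admits an equivalent G\^ateaux smooth wLUR norm
which is not MLUR if and only if it is LUR-renormable, fails the Schur
property, and has a weak-star fragmentable dual ball.
\end{corollary}
\begin{proof}
By \cite[Theorem~3]{DK}, the first two conditions characterise the existence of
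a wLUR renorming which is not MLUR. Together with (a), this gives necessity.

Conversely, Theorem~\ref{thm:norm} supplies a G\^ateaux smooth LUR norm $p$.
Starting from $p$, the proof of \cite[Theorem~3]{DK} produces a wLUR, non-MLUR
norm $(q(x)^2+\|Tx\|_2^2)^{1/2}$. Here $T:X\to\ell_2$ is bounded and linear, and
$B_q=B_p+W$ for an absolutely convex weakly compact set $W$. Let $x=b+w$ lie on
the $q$-sphere, with $b\in B_p$ and $w\in W$. Every non-zero real functional
supporting $B_q$ at $x$ supports $B_p$ at $b$, so it is unique up to a positive
factor. Thus $q$ is G\^ateaux smooth, and so is the resulting norm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
We use the standard space associated with an adequate family of sets, as in
\cite{AM}. Choose infinite sets $N_\beta\subset\N$, $\beta<\omega_1$, with
pairwise finite intersections, and injections $\iota_\beta:\beta\to N_\beta$. Put
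\[
 \cA=\{A\subset\omega_1:\iota_\beta(\alpha)\neq\iota_\gamma(\alpha)
       \text{ whenever }\alpha<\beta<\gamma\text{ lie in }A\}.
\]
This family contains all singletons, and a set belongs to it exactly when all
its finite subsets do. In particular, $\cA$ is compact in $\{0,1\}^{\omega_1}$.
If $A\in\cA$ and $\alpha=\min A$, then $\beta\mapsto\iota_\beta(\alpha)$ is
injective on $A\setminus\{\alpha\}$. Thus every member of $\cA$ is countable, and
$\cA$ is Corson compact.

We show that $\cA$ is fragmentable. For $A\in\cA$, let $s_0(A)=\min A$. For
$n\ge1$, let $s_n(A)$ be the unique $\beta\in A\setminus\{\min A\}$ with
$\iota_\beta(\min A)=n$. Use the value $*$ whenever the specified element does not
exist. The sequence $(s_n(A))$ determines $A$, so
\[
 d(A,B)=2^{-\min\{n:\,s_n(A)\neq s_n(B)\}}\qquad(A\neq B)
\]
defines a metric. Let $\mathcal S\subset\cA$ have a non-empty member. On the
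relatively open subfamily of sets containing $\min\bigcup\mathcal S$, the function
$s_0$ is constant. Suppose that $s_0,\dots,s_{n-1}$ are constant on a non-empty
relatively open subfamily. Either $s_n=*$ throughout it, or $s_n$ takes some
value $\beta\neq*$. In the latter case, restricting to the sets containing
$\beta$ makes $s_n$ constant. Hence $d$ fragments $\cA$.

Let $X$ be the completion of $c_{00}(\omega_1)$ under
\[
 \|x\|=\sup_{A\in\cA}\sum_{\alpha\in A}|x_\alpha|.
\]
The unit vectors $e_\alpha$ form a normalised $1$-unconditional basis. The map
sending $x$ to the function $A\mapsto\sum_{\alpha\in A}x_\alpha$ embeds $X$
isomorphically in $C(\cA)$. By Corollary~\ref{cor:CK}, $X$ has an equivalent
G\^ateaux smooth LUR norm. If a functional were non-zero on uncountably many
$e_\alpha$, it would be bounded away from zero on uncountably many of them.
By unconditionality, these would span a copy of $\ell_1(\omega_1)$, which has no
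G\^ateaux smooth renorming \cite{Day}. Thus $X$ is WLD.

Now let $p$ be any equivalent norm on $X$, with dual norm $p^*$. Let $H_\xi$
consist of the functions $f:\omega_1\to[-1,1]$ whose supports belong to $\cA$ and
lie in $[\xi,\omega_1)$. We regard $H_\xi$ as a subset of $B_{X^*}$. The positive
numbers $\sup_{H_\xi}p^*$ do not increase with $\xi<\omega_1$, so they equal some
$M>0$ for all $\xi\ge\xi_0$. Put $M_n=(1-1/n)M$. By weak-star lower
semicontinuity, for each $n$ and $\xi\ge\xi_0$ there is $f_{n,\xi}\in H_\xi$ with
finite non-empty support $F_{n,\xi}$ and $p^*(f_{n,\xi})>M_n$.

For a finite non-empty $F\subset\omega_1$ and $m\in\N$, let $R(F,m)$ be the set of
$\alpha<\min F$ for which the numbers $\iota_\beta(\alpha)$, $\beta\in F$, either
have a repetition or include a number at most $m$. This set is finite, because
the $\iota_\beta$ are injective and their ranges have finite pairwise
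intersections. Inspection of triples gives the following rule for finite
non-empty $E,F\in\cA$:
\begin{equation}\label{eq:join}
 \left.
 \begin{gathered}
 \max E<\min F,\qquad E\cap R(F,m)=\emptyset,\\
 \iota_\beta(\alpha)\le m\ \text{ for all }\alpha<\beta\text{ in }E
 \end{gathered}
 \ \right\}\quad\Longrightarrow\quad E\cup F\in\cA.
\end{equation}
For each pair $(n,m)$, choose an uncountable $S_{n,m}\subset[\xi_0,\omega_1)$ such
that the sets $R(F_{n,\xi},m)$, $\xi\in S_{n,m}$, form a $\Delta$-system. Fix
$\gamma\in[\xi_0,\omega_1)$ above all of the countably many roots.

Put $E_0=\{\gamma\}$ and $g_0=0$. We construct finite sets $E_n\in\cA$ with
minimum $\gamma$, functionals $g_n$, and finitely supported vectors $x_n$. At step
$n$, let $m$ bound the values $\iota_\beta(\alpha)$ for $\alpha<\beta$ in
$E_{n-1}$. The set $E_{n-1}$ misses the roots, so it meets $R(F_{n,\xi},m)$ for
only finitely many $\xi\in S_{n,m}$. Choose any other $\xi\in S_{n,m}$ lying above
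$E_{n-1}$ and above the supports of $x_1,\dots,x_{n-1}$. By \eqref{eq:join},
$E_n=E_{n-1}\cup F_{n,\xi}$ belongs to $\cA$. The triangle inequality allows us to
choose a sign so that $g_n=g_{n-1}\pm f_{n,\xi}$ satisfies $p^*(g_n)>M_n$. Take a
finitely supported $x_n$ with $p(x_n)\le1$ and $\langle g_n,x_n\rangle>M_n$.

Let $g$ be the pointwise limit of $(g_n)$. Then
$\langle g,x_n\rangle=\langle g_n,x_n\rangle$ for every $n$, so $p^*(g)\ge M$. On the
other hand, $\bigcup_nE_n\in\cA$ and $\gamma\notin\supp g$. Hence
$g\pm e_\gamma^*\in H_{\xi_0}$, and
\[
 p^*(g\pm e_\gamma^*)\le M\le p^*(g).
\]
Thus $p^*$ is not strictly convex.
\end{proof}

\begin{remark}
The rotundity hypothesis in Theorem~\ref{thm:norm} cannot be omitted. The space
in \cite{Haydon90} is Asplund, so its dual ball is fragmented by the norm, yet
it has no G\^ateaux smooth renorming. Nor can fragmentability be replaced by the
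weak Asplund property in Theorem~\ref{thm:bump}. Under additional set-theoretic
assumptions, Kenderov, Moors, and Sciffer \cite{KMS} found a weak Asplund space
whose dual is not weak-star fragmentable. By (a), it has no Lipschitz,
G\^ateaux differentiable bump.
\end{remark}

\end{document}
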